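\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\,\mathrm{d}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cS{\mathcal{S}}
\def\R{\mathbb{R}}
\def\bH{\mathbb{H}}
\def\supp{\textnormal{supp\,}}

\begin{document}

\title{The possible supports of minimizers of nonlocal energies with polynomial external potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional interaction energy with kernel $-|x|^b/b$, $-1<b<2$, and external potential $\cU$. For $\cU=x^4/4$ and $1<b<2$, Damelin and Shu proved that the minimizer is supported on two intervals. We treat all polynomials, with no symmetry assumption. A set is the support for some potential of degree $2m$ if and only if it is a union of at most $m$ nondegenerate compact intervals, and we determine exactly which degeneracies of the minimizer can accompany it. The upper bound extends to potentials satisfying a sign condition on one derivative, and to radial polynomials in $\R^d$ for $-d<b<4-d$. For $\cU=x^4/4$ we prove that the ratio of the inner to the outer radius increases strictly from $0$ to $1$ as $b$ goes from $1$ to $2$, and we find its asymptotics at both ends.
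\end{abstract}

\section{Introduction}

We are concerned with minimizing
\begin{equation}\label{cE}
\cE[\rho]=\frac12\int_\R(\cW*\rho)\rd\rho+\int_\R\cU\rd\rho,\qquad \cW(x)=-\frac{|x|^b}{b},\quad -1<b<2,
\end{equation}
over compactly supported probability measures, with $\cW(x)=-\ln|x|$ for $b=0$. This is the whole range in which $\cW$ is locally integrable and $\cE$ is strictly convex. We assume that $\cU\in C^2(\R)$ and $\cU/(1+|\cW|)\to+\infty$ at infinity. The following fact is standard.

\begin{proposition}\label{prop_EL}
$\cE$ has exactly one minimizer $\rho$. It is characterized by the existence of a constant $C_0$ such that $\cV:=\cW*\rho+\cU-C_0$ satisfies
\begin{equation}\label{EL}
\cV=0\quad\textnormal{on }K:=\supp\rho,\qquad \cV\ge0\quad\textnormal{on }\R.
\end{equation}
\end{proposition}

\begin{proof}
For $b>0$ the proof of \cite[Proposition 1.1]{DS} applies. For $b\le0$ see \cite[Theorem I.1.3]{ST} and \cite[Theorem 2.1]{DOSW}, where the conditions read $\cV\le0$ on $K$ and $\cV\ge0$ quasi-everywhere. These imply \eqref{EL}, because at every point $\cW*\rho$ is the limit of its averages over small intervals.
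\end{proof}

Damelin and Shu \cite[Theorem 1.2]{DS} considered $\cU=x^4/4$ with $1<b<2$. They proved that $K=[-R_2,-R_1]\cup[R_1,R_2]$ with $0<R_1<R_2$, and that $\rho(x)((R_2^2-x^2)(x^2-R_1^2))^{(b-1)/2}$ is positive and $C^1$ on $K$. We will obtain this as one case of a complete classification, whose statement requires a structure theorem.

\begin{theorem}\label{thm_an}
Let $-1<b<2$ and let $\cU$ be real analytic. Then $K=\bigcup_{j=1}^n[e_{2j-1},e_{2j}]$ for some $e_1<\dots<e_{2n}$, and
\begin{equation}\label{dens}
\rho(x)=h(x)\prod_{j=1}^{2n}|x-e_j|^{\frac{1-b}{2}}\chi_K(x),
\end{equation}
with $h$ real analytic in a neighborhood of $K$. The function
\begin{equation}\label{D}
D(x)=\begin{cases}\textnormal{the order of vanishing of $h$ at $x$},&x\in K,\\ \textnormal{the order of vanishing of $\cV$ at $x$},&x\notin K,\end{cases}
\end{equation}
takes values in $\{0,2,4,\dots\}$, and $|D|:=\sum_xD(x)$ is finite.
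\end{theorem}

Our main result lists all the pairs $(K,D)$ which occur in a given degree.

\begin{theorem}\label{thm_main}
Let $-1<b<2$ and $m\ge1$. Let $K$ be a union of $n\ge1$ disjoint nondegenerate compact intervals, and let $D:\R\to\{0,2,4,\dots\}$. Then $(K,D)$ comes from the minimizer for some polynomial $\cU$ of degree $2m$ if and only if
\begin{equation}\label{count}
2n+|D|\le 2m.
\end{equation}
This polynomial is unique up to an additive constant if and only if equality holds in \eqref{count}.
\end{theorem}

In particular there are at most $m$ intervals. If there are exactly $m$, then $h>0$ on $K$ and $\cV>0$ off $K$. The bound $n\le m$ does not require analyticity.

\begin{theorem}\label{thm_der}
Let $m\ge1$ and let $J$ be the convex hull of $K$. Then $K$ consists of at most $m$ intervals in each of the following cases:
\begin{enumerate}
\item $-1<b<1$, $\cU\in C^{2m}$ and $\cU^{(2m)}\ge0$ on $J$.
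\item $1<b<2$, $\cU\in C^{2m+2}$ and $\cU^{(2m+2)}\le0$ on $J$.
\end{enumerate}
\end{theorem}

The hypothesis has to change at $b=1$: for $b>1$, the condition $\cU^{(2m)}>0$ allows infinitely many components (Remark \ref{rmk_sharp}). Next we return to the model of \cite{DS}.

\begin{theorem}\label{thm_q}
Let $\cU=x^4/4+px^2/2$.
\begin{enumerate}
\item For $-1<b<2$, $K$ consists of two intervals if $p<p_c$, and of one if $p\ge p_c$, where
\[
p_c=\frac{3(b-1)R_c^2}{(2-b)(3-b)},\qquad R_c^{4-b}=\frac{(2-b)(3-b)(4-b)}{3\sqrt\pi}\,\Gamma\Big(\frac{1+b}2\Big)\Gamma\Big(2-\frac b2\Big).
\]
\item For $p=0$, the map $b\mapsto R_1/R_2$ is a continuous, strictly increasing bijection from $(1,2)$ onto $(0,1)$.
\item For $p=0$,
\[
R_1\sim\sqrt{\tfrac32(b-1)},\ \ R_2\to1\quad(b\to1^+);\qquad R_2-R_1\sim 8e^{-6/5}\,5^{-\frac1{2-b}},\ \ R_2\to1\quad(b\to2^-).
\]
\end{enumerate}
\end{theorem}

Since $p_c>0$ for $b>1$, Item 1 and Theorem \ref{thm_main} contain the theorem of \cite{DS}, with $C^1$ improved to real analytic. Finally, the sharp bound has a radial version.

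\begin{theorem}\label{thm_rad}
Consider \eqref{cE} in $\R^d$, with $d\ge2$ and $-d<b<4-d$. Let $\cU$ be a polynomial of degree $m\ge1$ in $|x|^2$ with positive leading coefficient. Then the intersection of $K$ with a line through the origin has at most $m$ components. The value $m$ is attained for all such $d,b,m$.
\end{theorem}

For $d\ge2$ we do not treat nonradial potentials or $b\ge4-d$. Below, a \emph{gap} is a bounded component of $\R\setminus K$, and $c,C$ are positive constants which may change between occurrences.

\subsection{Earlier work}

For $b=0$, Theorem \ref{thm_an} is due to Deift, Kriecherbauer and McLaughlin \cite{DKM}, and the points with $D>0$ are the singular points of \cite{KM}. For polynomial $\cU$, the Cauchy transform of $\rho$ then solves a quadratic equation with polynomial coefficients, and \eqref{count} follows by counting zeros of its discriminant; see \cite{MOR}. The case $b=1$ is local and elementary. We claim no novelty for these two exponents.

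For other $b$ that quadratic equation is not available. The two-interval results of \cite{DOSW25,DS} concern particular even potentials and use iterated balayage, a method developed for $b=0$ (see, for instance, \cite{DDK}). Explicit steady states and minimizers on a ball are found in \cite{CH,CS,BFMS}. The one-dimensional examples of \cite{BFMS} with densities $c(1-x^2)^{(1-b)/2+2j}$ are equality cases of \eqref{count}. The powers $|x|^a$ which lead to a sphere are determined in \cite{CMSVW}. For $m=1$, Theorem \ref{thm_der} amounts to the classical convexity argument (Item 1) and to the fourth derivative argument of \cite{CS} (Item 2).

For $b<1$, \eqref{EL} is an obstacle problem for $(-\Delta)^{(1+b)/2}$. Global solutions of such problems with compact contact set are parametrized by polynomials in \cite{ERW}, and \cite{FY} shows that for the thin obstacle problem these contact sets are very flexible when the degree is unrestricted. For $b>1$ the operator has order greater than two, and there is no comparison principle.

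\subsection{Idea of the proof and organization}

In Section \ref{sec_red} we reduce all $b\ne1$ to one equation with a Riesz kernel. For $b>1$ this is done by differentiating twice, as in \cite{DS}. In Section \ref{sec_tools} we extend the potential to a half-plane, following Caffarelli and Silvestre \cite{CaS}. The nodal domains of the extension must reach infinity, where the degree of $\cU$ limits their number. Planar arguments of this type are classical, cf.\ \cite{Lewy,Ale}.

Section \ref{sec_gaps} combines this idea with Hermite interpolation from below, a device familiar from energy bounds such as \cite{CK}, to prove Theorem \ref{thm_der}. Section \ref{sec_zero} gives a count with multiplicities which is valid for \emph{signed} measures. This yields both directions of Theorem \ref{thm_main} in Section \ref{sec_main}: once the maximal number of zeros is prescribed, no further sign change is possible, and the inequalities $\rho\ge0$ and $\cV\ge0$ follow. Sections \ref{sec_q} and \ref{sec_rad} prove Theorems \ref{thm_q} and \ref{thm_rad}.

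\section{Reduction to a Riesz kernel}\label{sec_red}

For $b\ne1$ set
\begin{equation}\label{red}
(\alpha,f,Q,\nu)=\begin{cases}(-b,\ \cV,\ \cU-C_0,\ \rho),&b<1,\\ (2-b,\ -\cV'',\ -\cU'',\ (b-1)(2-b)\rho),&b>1.\end{cases}
\end{equation}
Then $\alpha\in(-1,1)$ and $\sigma:=\frac{1-\alpha}2\in(0,1)$. With $\kappa(X)=|X|^{-\alpha}/\alpha$, or $\kappa(X)=-\ln|X|$ if $\alpha=0$, we have in both cases
\[
f=Q+\kappa*\nu.
\]
We identify $\R$ with the boundary of $\bH=\R\times[0,\infty)$, and regard $\kappa*\nu$ as a function of $X=(x,y)\in\bH$.

\begin{lemma}\label{lem_red}
The minimizer has no atoms, so $K$ has no isolated points. If $b\ge1$, then $\cV\in C^1$ and $\cV'=0$ on $K$. If $b\ne1$, then $\kappa*\nu$ is continuous on $\bH$ and $f=0$ on $K$.
\end{lemma}

\begin{proof}
For $b\le0$ an atom has infinite energy. For $b>0$ write $\delta_\eta F(x)=F(x+\eta)+F(x-\eta)-2F(x)$. The functions $\eta^{-b}\delta_\eta\cW$ are uniformly bounded, equal $-2/b$ at $0$, and tend to $0$ elsewhere as $\eta\to0^+$. Hence, for $x\in K$,
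\[
0\le\eta^{-b}\delta_\eta\cV(x)\to-\tfrac2b\rho(\{x\}).
\]
So there are no atoms, and the assertion for $b\ge1$ follows.

Let $b>1$ and $x\in K$. Since $\delta_\eta\cW\le0\le\delta_\eta\cV(x)$, Fatou's lemma gives $(\kappa*\nu)(x)\le\cU''(x)<\infty$. We also have $|\cW'(z+\eta)-\cW'(z)|\le C|\eta||z|^{-\alpha}$ for all $\eta$ and all $z\ne0$. By dominated convergence, $\cV'$ has derivative $-(Q+\kappa*\nu)(x)$ at $x$. This derivative vanishes because $x$ is not isolated in $K$.

Thus $\kappa*\nu=-Q$ on $K$ for every $b\ne1$. Continuity on $\bH$ is obvious for $\alpha<0$. For $\alpha\ge0$ it follows from the continuity principle: a Riesz or logarithmic potential of a positive measure is continuous everywhere if its restriction to the support is continuous \cite[Theorem 1.7]{Lan}, \cite[Theorem II.3.5]{ST}.
\end{proof}

\begin{lemma}\label{lem_bump}
Let $b\ne1$. If $\cU$ is real analytic, or if $Q^{(2m)}\ge0$ on $J$, then every gap contains a point where $f>0$.
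\end{lemma}

\begin{proof}
On a gap, $f\ge0$ if $b<1$, and $f$ has mean zero if $b>1$. So we only have to exclude $f\equiv0$. For $x\notin K$ and $j\ge1$,
\[
(\kappa*\nu)^{(2j)}(x)=(\alpha+1)\cdots(\alpha+2j-1)\int|x-\xi|^{-\alpha-2j}\rd\nu(\xi)>0.
\]
This settles the second case. It also shows that the Taylor series of $\kappa*\nu$ at $x$ has radius of convergence $\textnormal{dist}(x,K)$. For $x$ close to $K$ this is smaller than the radius for an analytic $Q$.
\end{proof}

\section{Some classical tools and their consequences}\label{sec_tools}

\subsection{Extension to the half-plane}

Let $L=\Delta_x+\partial_y^2+\frac\alpha y\partial_y$. For real analytic $Q$ and a compactly supported finite signed measure $\nu$, define
\begin{equation}\label{u}
u=Q^\sharp+\kappa*\nu,\qquad Q^\sharp(x,y)=\sum_{j\ge0}\frac{(-1)^jy^{2j}\Delta^jQ(x)}{4^jj!\,(\frac{1+\alpha}2)_j},
\end{equation}
where $(\cdot)_j$ is the rising factorial. The series converges near the axis, and is a finite sum if $Q$ is a polynomial. We have $Lu=0$ for $y>0$. Near any point of the axis outside $\supp\nu$, $u$ is an analytic function of $(x,y^2)$.

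If $\nu\ge0$, then $\kappa*\nu$ is nonincreasing in $y$. In fact $\kappa(x,0)-\kappa(x,y)=y^{-\alpha}\phi(x/y)$ with $0<\phi\in L^1(\R)$. So for signed $\nu$ we have, in the sense of distributions,
\begin{equation}\label{flux}
y^{-2\sigma}\big(u(\cdot,0)-u(\cdot,y)\big)\to\|\phi\|_{L^1}\,\nu\qquad(y\to0^+).
\end{equation}
We state the maximum principle in any dimension, for use in Section \ref{sec_rad}.

\begin{lemma}\label{lem_max}
Let $\Omega$ be a bounded, relatively open subset of $\R^d\times[0,\infty)$, with relative boundary $\partial\Omega$. Let $v$ be upper semicontinuous on $\overline\Omega$, with $Lv=0$ in $\Omega\cap\{y>0\}$. Assume that $v(x,y)\ge v(x,0)-O(y^2)$ as $y\to0^+$ for each $(x,0)\in\Omega$. Then $v\le\max_{\partial\Omega}v$ in $\Omega$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ put $v_\epsilon=v+\epsilon(y^{2\sigma}+|x|^2)$. It has no maximum in $\Omega\cap\{y>0\}$, because $Lv_\epsilon>0$ there. It has none in $\Omega\cap\{y=0\}$, because $2\sigma<2$. Now let $\epsilon\to0$.
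\end{proof}

\begin{lemma}\label{lem_inf}
Let $Q$ be a polynomial of degree at most $N$, where $N\ge0$, and assume $Q\ne0$ or $\nu(\R)\ne0$. For large $r$, the function $t\mapsto u(rt,r\sqrt{1-t^2})$ has at most $N$ zeros in $[-1,1]$, counted with multiplicity.
\end{lemma}

\begin{proof}
The contribution of $\kappa*\nu$ is holomorphic in $|t|<2$, and equals $\nu(\R)\kappa(r)+O(r^{-\alpha-1})=o(r)$ there. If $\deg Q\ge1$, then $r^{-\deg Q}u$ converges uniformly to a polynomial in $t$ of degree at most $N$, which is nonzero at $t=1$. Hurwitz's theorem then applies. If $Q$ is constant, then $Q+\nu(\R)\kappa(r)$ dominates the error term, and there are no zeros.
\end{proof}

\subsection{Signed solutions on several intervals}

Let $K$ be a finite union of disjoint nondegenerate compact intervals. We call $(Q,\nu)$ \emph{balanced} on $K$ if $Q$ is real analytic on $\R$, $\nu$ is a finite signed measure on $K$ without atoms, $\kappa*\nu$ is continuous on $\bH$, and $Q+\kappa*\nu=0$ on $K$. Since $\alpha+\sigma<1$, the continuity is automatic if $|\nu(x)|\le C\,\textnormal{dist}(x,\partial K)^{-\sigma}$.

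Let $G_j$ be the orthonormal polynomials for the weight $(1-x^2)^{-\sigma}$. We recall the identity of P\'olya and Szeg\H o \cite{PS}: for $|x|\le1$,
\begin{equation}\label{PS}
\int_{-1}^1\frac{\kappa(x-\xi)G_j(\xi)}{(1-\xi^2)^{\sigma}}\rd\xi=\Lambda_jG_j(x),\qquad \Lambda_j=\frac{\pi\,\Gamma(j+\alpha)}{\cos(\frac{\pi\alpha}2)\,\Gamma(1+\alpha)\,j!},
\end{equation}
except that $\Lambda_0=\pi\ln2$ if $\alpha=0$. We also use two standard facts \cite{Sze}. The sup norms of orthonormal Jacobi polynomials grow at most polynomially in the degree. The Jacobi coefficients of a function which is bounded and holomorphic in a fixed neighborhood of $[-1,1]$ decay geometrically, uniformly in terms of its bound.

\begin{lemma}\label{lem_dim}
The balanced pairs with $Q$ a polynomial of degree at most $N$ form a space of dimension at least $N+1$.
\end{lemma}

\begin{proof}
Let $\omega=((x-e)(e'-x))^{-\sigma}$ on each component $[e,e']$ of $K$. For $\psi\in C(K)$ write $\kappa*(\psi\omega)=T_0\psi+T_1\psi$ on $K$, where $T_0$ is the action of each component on itself. By \eqref{PS}, $T_0$ is diagonal with respect to the rescaled $G_j$. Only for $\alpha=0$ and $j=0$ can an eigenvalue vanish. In that case we replace it by $1$ and absorb the difference into $T_1$.

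Let $A$ be the space of bounded holomorphic functions on a small fixed complex neighborhood of $K$ which are real on $K$. Then $T_1:C(K)\to A$ is bounded. By the two facts above, division by the eigenvalues defines a compact operator $S:A\to C(K)$ with $T_0SF=F$ on $K$. The map $(\psi,Q)\mapsto\psi+ST_1\psi+SQ\in C(K)$ is therefore Fredholm of index $N+1$. Applying $T_0$, we see that each element of its kernel gives a balanced pair $(Q,\psi\omega)$.
\end{proof}

\section{Proof of Theorem \ref{thm_der} via positivity domains}\label{sec_gaps}

\begin{lemma}\label{lem_sep}
Let $\nu\ge0$. Let $B$ be either $\bH$, or a rectangle $[-R,R]\times[0,\delta]$ with $\supp\nu\subset(-R,R)$. Suppose that $u$ in \eqref{u} is continuous on $B$ and that $u\le0$ on $\supp\nu$.
\begin{enumerate}
\item Each component of $\{u>0\}\cap B$ is unbounded if $B=\bH$. If $B$ is a rectangle, each component meets the top or a vertical side.
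\item If $x_1<x_2<x_3$ and $u(x_2,0)\le0$, then no component contains both $(x_1,0)$ and $(x_3,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A component violating Item 1 is relatively open in $\bH$, is disjoint from $\supp\nu$, and has $u=0$ on its relative boundary. This contradicts Lemma \ref{lem_max}.

If Item 2 fails, join the two points by a simple polygonal arc in $\{u>0\}$ which meets the axis only at its ends. Since $\kappa*\nu$ is nonincreasing in $y$, Lemma \ref{lem_max} applies to $-u$ on the enclosed region together with its base $(x_1,x_3)$. It gives $u(x_2,0)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_der}]
In both cases $Q^{(2m)}\ge0$ on $J$. Suppose there are at least $m$ gaps. By Lemma \ref{lem_bump} there are points $x_1,\dots,x_m$ in different gaps with $f(x_j)>0$. Let $P$ be the polynomial of degree at most $2m-1$ with $P(x_j)=Q(x_j)$ and $P'(x_j)=Q'(x_j)$. For each $x\in J$ there is $\xi\in J$ with
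\[
Q(x)-P(x)=\frac{Q^{(2m)}(\xi)}{(2m)!}\prod_j(x-x_j)^2\ge0.
\]
Hence $u=P^\sharp+\kappa*\nu$ is nonpositive on $K$ and positive at each $x_j$.

By Lemma \ref{lem_sep}, the $x_j$ lie in $m$ different unbounded components of $\{u>0\}$, none of which meets $\R\setminus J$. On a large semicircle these components contain $m$ disjoint arcs of positivity, each with a zero at both ends. An end shared by two arcs is a multiple zero. So there are at least $2m$ zeros, contrary to Lemma \ref{lem_inf}.
\end{proof}

\begin{lemma}\label{lem_fin}
If $\cU$ is real analytic, then $K$ is a finite union of nondegenerate intervals.
\end{lemma}

\begin{proof}
For $b\ne1$, apply Lemma \ref{lem_sep} to $u=Q^\sharp+\kappa*\nu$ on a thin rectangle. On the top and on the vertical sides $u$ is analytic up to the ends, so it has finitely many intervals of positivity there. By Lemma \ref{lem_bump}, there are finitely many gaps. For $b=1$, each gap contains a zero of $\cV''=\cU''\not\equiv0$, with the same conclusion. Isolated points are excluded by Lemma \ref{lem_red}.
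\end{proof}

\section{Counting zeros with multiplicity}\label{sec_zero}

In this section $(Q,\nu)\ne(0,0)$ is balanced on $K$, $u$ is given by \eqref{u}, and $f=u(\cdot,0)$.

\begin{lemma}\label{lem_loc}
The measure $\nu$ has a density which is analytic in the interior of $K$. Put $g=f$ off $K$ and $g=-\nu$ in the interior of $K$. For each $x_0\in\R$ there is an integer $k=k(x_0)\ge0$ with the following properties.
\begin{enumerate}
\item For small $r>0$ we have $g(x_0\pm r)=r^{k+\gamma_\pm}g_\pm(r)$, where $g_\pm$ are analytic at $0$ and $(-1)^kg_+(0)g_-(0)>0$. If $x_0\notin\partial K$, then $\gamma_\pm=0$. If $x_0\in\partial K$, the exponent $\gamma_\pm$ is $-\sigma$ on the side of $K$ and $\sigma$ on the other side.
\item There are $k+1$ short open segments, issuing from $(x_0,0)$ into $\{y>0\}$, on which $u$ has strictly alternating signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(x,y)=(x_0+rt,r\sqrt{1-t^2})$. Choose $r_0$ so small that $[x_0-r_0,x_0+r_0]$ contains no point of $\partial K\setminus\{x_0\}$, and $u$ is defined for $r\le r_0$. Let $\theta_\pm=\sigma$ if $x_0\pm r_0\in K$, and $\theta_\pm=0$ otherwise. Put $\theta=\theta_++\theta_-$ and
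\[
\varphi_j(t)=(1-t)^{\theta_+}(1+t)^{\theta_-}P_j(t),
\]
where $P_j$ are the orthonormal Jacobi polynomials with parameters $(2\theta_+-\sigma,2\theta_--\sigma)$. The $\varphi_j$ form an orthonormal basis of $L^2((1-t^2)^{-\sigma}\rd t)$. We have
\[
L(r^\gamma\varphi)=r^{\gamma-2}\big((1-t^2)\varphi''-(1+\alpha)t\varphi'+\gamma(\gamma+\alpha)\varphi\big),
\]
so Jacobi's equation gives $L(r^{j+\theta}\varphi_j)=0$. In the half-disc these solutions are continuous, vanish on $K$, and are smooth in $(x,y^2)$ near the rest of the axis. (If $x_0\notin K$, they are polynomials in $x$ and $y^2$.)

On $r=r_0$, the function $u$ is continuous and vanishes at those ends which lie in $K$. By the Weierstrass theorem, it is a uniform limit of finite combinations of the $\varphi_j$. By Lemma \ref{lem_max} on the half-disc minus $K$, the corresponding combinations of $(r/r_0)^{j+\theta}\varphi_j$ converge uniformly to $u$. So the $j$-th coefficient of $u$ on the semicircle of radius $r$ is $a_jr^{j+\theta}$, with $a_jr_0^j$ bounded. Thus
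\begin{equation}\label{series}
u=r^\theta(1-t)^{\theta_+}(1+t)^{\theta_-}\sum_{j\ge0}a_jr^jP_j(t),
\end{equation}
and the sum converges uniformly for $r\le r_0/2$.

If all $a_j$ vanished, then by analyticity $u$ would vanish on a thin rectangle whose base contains a neighborhood of $K$. Then \eqref{flux} would give $\nu=0$, and so $Q=0$. Hence there is a least index $k$ with $a_k\ne0$. Item 2 holds because $P_k$ has $k$ simple zeros in $(-1,1)$.

On a side outside $K$, we obtain $f$ by putting $t=\pm1$ in \eqref{series}. On a side in $K$, we obtain $-\nu$ from \eqref{flux} and the identity $r(1-t)\cdot r(1+t)=y^2$. In each case
\[
g(x_0\pm r)=c_\pm r^{\gamma_\pm}\sum_{j\ge k}a_jP_j(\pm1)r^j,\qquad c_\pm>0.
\]
Since $(-1)^kP_k(1)P_k(-1)>0$, this proves Item 1. In the interior of $K$ we have $c_+=c_-$ and $P_j(-1)=(-1)^jP_j(1)$, so the density is analytic there. The finite set $\partial K$ carries no mass.
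\end{proof}

In particular, $g$ changes sign at $x_0$ exactly when $k(x_0)$ is odd.

\begin{proposition}\label{prop_count}
If $Q$ is a polynomial of degree at most $N$, where $N\ge0$, then
\[
\sum_{x\in\R}k(x)\le N.
\]
If moreover $\alpha>0$, then $Q\ne0$.
\end{proposition}

\begin{proof}
If $u\to0$ at infinity, then Lemma \ref{lem_max} on large half-discs minus $K$ gives $u\equiv0$, which is impossible. This proves the last assertion, and shows that Lemma \ref{lem_inf} applies.

A \emph{nodal domain} is a component of $\{u\ne0\}$ in $\bH$. It is disjoint from $K$, so it is unbounded by Lemma \ref{lem_max}. Hence it meets every large semicircle. By Lemma \ref{lem_inf}, there are at most $N+1$ nodal domains.

Take finitely many points with $k\ge1$, and let $M$ be the sum of their values of $k$. Note that $u$ vanishes at these points. Choose the segments of Lemma \ref{lem_loc} at these points to be disjoint, and order them from left to right. The resulting list has at least $M$ sign changes, so it contains a sublist $S_0,\dots,S_M$ with alternating signs.

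Suppose that $S_i$ and $S_j$, $i<j$, lie in the same nodal domain. Then $j\ge i+2$. There is a simple polygonal arc in this domain, contained in $\{y>0\}$, which begins with an initial piece of $S_i$ and ends with an initial piece of $S_j$. Together with the part of the axis between the two feet, possibly a single point, it forms a Jordan curve. This curve encloses an initial piece of $S_{i+1}$. The nodal domain of $S_{i+1}$ has the opposite sign, so it meets neither the arc nor its feet. It is therefore bounded, a contradiction. Hence $M+1\le N+1$.
\end{proof}

For $b=1$ we have $\cV''=\cU''-2\rho$. In this case we put $\sigma=0$, $Q=-\cU''$, $\nu=2\rho$ and $f=-\cV''$, and we call $(Q,\nu)$ balanced if $\nu=-Q\chi_K$. Then $g=Q$. With $k(x)$ the order of vanishing of $Q$, Lemma \ref{lem_dim}, Item 1 of Lemma \ref{lem_loc} and both conclusions of Proposition \ref{prop_count} hold trivially.

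\section{Proofs of Theorems \ref{thm_an} and \ref{thm_main}}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_an}]
By Lemmas \ref{lem_red} and \ref{lem_fin}, $(Q,\nu)$ is balanced on $K$, and $g\le0$ in the interior of $K$. Let $e\in\partial K$.

If $b<1$, then $g\ge0$ off $K$, so $k(e)$ is odd. Since $1-\sigma=\frac{1-b}2$, Lemma \ref{lem_loc} gives \eqref{dens} near $e$, with $D(e)=k(e)-1$.

If $b\ge1$, then $\cV(e)=\cV'(e)=0$ and $\cV\ge0$ force $g=-\cV''<0$ just outside $K$. So $k(e)$ is even. Since $-\sigma=\frac{1-b}2$, we get \eqref{dens} near $e$, with $D(e)=k(e)$.

The remaining zeros of $h$ on $K$ and of $\cV$ off $K$ have finite order by Lemma \ref{lem_loc}, and this order is even by nonnegativity. They cannot accumulate at $\partial K$, by the same lemma, or at infinity, where $\cV\to\infty$.
\end{proof}

Now fix a union $K$ of $n$ disjoint nondegenerate compact intervals, and absorb $C_0$ into $\cU$. Let $\cS_N$ be the linear space of pairs $(\cU,\rho)$ such that $\cU$ is a polynomial of degree at most $N$, $\rho$ has the form \eqref{dens} with $h$ analytic near $K$, and $\cV=\cU+\cW*\rho$ vanishes on $K$. No condition is imposed on signs or on the mass. For a nonzero element, $(Q,\nu)$ is balanced and nonzero, and we define $D$ by \eqref{D}.

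\begin{proposition}\label{prop_S}
The following statements hold.
\begin{enumerate}
\item If $N\ge2$, then $\dim\cS_N\ge N+1-2n$.
\item Every nonzero element of $\cS_N$ satisfies $2n+|D|\le N$.
\item Suppose that $2n+|D|=N$ and that $D$ takes even values. Then $\deg\cU=N$. If the leading coefficient is positive, then $\rho\ge0$ and $\cV\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Item 1}: By Lemma \ref{lem_dim}, the pairs $(\cU,\rho)$ with $\deg\cU\le N$ and $(Q,\nu)$ balanced form a space of dimension at least $N+1$. For $b\ge1$, this uses the lemma with $N-2$, together with the two constants of integration in $\cU$.

For $b<1$, impose $a_0=0$ in \eqref{series} at each endpoint. For $b\ge1$, $\cV$ is affine on each component of $K$, and we require it to vanish there. In both cases these are $2n$ linear conditions, and by Lemma \ref{lem_loc} their solutions belong to $\cS_N$.

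{\bf Item 2}: For $b<1$, we have $k=D+1$ on $\partial K$ and $k=D$ elsewhere. So Proposition \ref{prop_count} gives the claim.

For $b\ge1$, we have $Q\ne0$, hence $N\ge2$, and $k=D$ on $K$. Off $K$, $k$ is the order of vanishing of $\cV''$. Since $\cV=\cV'=0$ on $\partial K$, two applications of Rolle's theorem give, for each component $I$ of $\R\setminus K$,
\begin{equation}\label{rolle}
\sum_Ik\ge\sum_ID+\begin{cases}2,&I\textnormal{ bounded},\\0,&I\textnormal{ unbounded}.\end{cases}
\end{equation}
Therefore $2(n-1)+|D|\le\sum k\le N-2$.

{\bf Item 3}: Item 2 with $N-1$ shows that $\deg\cU=N$. If $b<1$, then $k$ is odd exactly on $\partial K$, and $g>0$ near $+\infty$. So $g\ge0$ off $K$ and $g\le0$ on $K$, as required.

If $b\ge1$, then every inequality \eqref{rolle} is an equality. So $g$ changes sign an even number of times in each $I$, and at no point of $K$. Since $g<0$ near $+\infty$, we get $g\le0$ on $K$ and $g<0$ just outside $K$. Thus $\rho\ge0$, and $\cV>0$ just outside $K$. All zeros of $\cV$ off $K$ have even order, so $\cV\ge0$.
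\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The necessity of \eqref{count} follows from Theorem \ref{thm_an} and Item 2 of Proposition \ref{prop_S}.

Suppose that $2n+|D|=2m$. Vanishing to order at least $D$ imposes $|D|$ linear conditions on $\cS_{2m}$, so by Item 1 there is a nonzero solution. By Item 2, its orders of vanishing are exactly $D$. By Item 3, a multiple of it consists of a polynomial of degree $2m$ with positive leading coefficient and a probability measure satisfying \eqref{EL}. This measure is the minimizer, and its support is $K$.

Two independent solutions would have a nonzero combination in $\cS_{2m-1}$ vanishing to order at least $D$, contrary to Item 2. Together with the normalization of the mass, this gives uniqueness.

Finally, suppose that $2n+|D|<2m$. Add the deficit to $D$ at one point to get $D_1$, and at a different point to get $D_2$. Let $(\cU_i,\rho_i)$ realize $(K,D_i)$. For $0<t<1$, the pair $t(\cU_1,\rho_1)+(1-t)(\cU_2,\rho_2)$ satisfies \eqref{EL}. By nonnegativity, its orders of vanishing are $\min\{D_1,D_2\}=D$. Since $D_1\ne D_2$, the difference $\cU_1-\cU_2$ is not constant, so uniqueness fails.
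\end{proof}

\begin{remark}\label{rmk_sharp}
Let $1<b<2$ and $m\ge1$. Let $(\cU_0,\rho_0)$ realize $K=[-1,1]$ with $D(0)=2m-2$ in degree $2m$. Take $\zeta\in C_c^\infty(\R;[0,1])$ such that $\supp(1-\zeta)$ has infinitely many components, and put $\mu=\zeta(\cdot/\epsilon)\rho_0$. Then $\mu^{(2m-2)}$ is bounded uniformly for small $\epsilon$, and is supported in an interval of length $O(\epsilon)$. Hence $(\cW*\mu)^{(2m)}=\cW''*\mu^{(2m-2)}=O(\epsilon^{b-1})$ on $\R$. The pair $(\cU_0+\cW*\mu,\rho_0-\mu)$, divided by the mass of $\rho_0-\mu$, satisfies \eqref{EL}. For small $\epsilon$ it has $\cU^{(2m)}>0$ on $\R$, while the support has infinitely many components.
\end{remark}

\section{The quartic potential: monotonicity and limits}\label{sec_q}

\subsection{Proof of Item 1 of Theorem \ref{thm_q}}

Let $\rho_R=(R^2-x^2)^{(1-b)/2}\chi_{[-R,R]}$ and $c_b=\Gamma(\frac{1+b}2)\Gamma(\frac{3-b}2)$. The functions
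\begin{equation}\label{blocks}
\cW*\rho_R+c_bx^2,\qquad \cW*(x^2\rho_R)+c_b\Big(\frac{(2-b)(3-b)}{12}x^4+\frac{b-1}2R^2x^2\Big)
\end{equation}
are constant on $[-R,R]$. For $b>1$ this follows by differentiating twice and using \eqref{PS} with $j=0,2$, where $G_2$ is a multiple of $x^2-\frac1{4-b}$. After subtracting the values at $0$, both identities extend to all $b\in(-1,2)$ by analyticity in $b$. Both pairs are equality cases in Proposition \ref{prop_S}, so both functions in \eqref{blocks} attain their global minimum on $[-R,R]$.

It follows that the signed measure $\frac{3(x^2+\tau)}{(2-b)(3-b)c_b}\rho_R$ makes $\cW*\rho+\cU$ constant on $[-R,R]$ when
\[
p=\frac{3((b-1)R^2+2\tau)}{(2-b)(3-b)}.
\]
It is nonnegative exactly when $\tau\ge0$, and then the inequality in \eqref{EL} holds as well. Conversely, if the minimizer is supported on one interval, this interval is symmetric, and the minimizer has the above form because $\cS_0=\{0\}$.

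By a beta integral, the mass is $1$ exactly when $\tau=(R_c^{4-b}R^{b-2}-R^2)/(4-b)$. Then $\tau\ge0$ means $R\le R_c$, and
\[
p=\frac{6R_c^{4-b}R^{b-2}}{(2-b)(3-b)(4-b)}-\frac{3R^2}{4-b}.
\]
This decreases from $+\infty$ to $p_c$ on $(0,R_c]$. So $K$ is one interval exactly when $p\ge p_c$. Otherwise it consists of two intervals, by Theorem \ref{thm_main}.\qed

\subsection{Proof of Item 2}

From now on $p=0$ and $s=2-b\in(0,1)$. Since $n=m=2$, we have $D=0$. The function
\[
v:=(b-1)|\cdot|^{-s}*\rho=3x^2-\cV''
\]
is continuous and equals $3x^2$ on $K$. From $\cV'(0)=\cV'(R_i)=0$ we get
\begin{equation}\label{mean}
\int_0^{R_i}v\rd x=R_i^3\quad(i=1,2),\qquad R_2^3=\int(R_2-\xi)^{b-1}\rd\rho(\xi).
\end{equation}

The last identity gives $R_2\le\sqrt2$. So, as $b\to b_0\in[1,2]$, every weak limit of the minimizers satisfies \eqref{EL} for $b_0$, and the functions $\cV$ converge locally uniformly. The limit is therefore the minimizer for $b_0$. It is $\frac32x^2\chi_{[-1,1]}$ for $b_0=1$ and $\frac12(\delta_{-1}+\delta_1)$ for $b_0=2$, see \cite[Section 1]{DS}. In all cases the limiting $\cV$ vanishes only on the support, so the supports converge in the Hausdorff distance. Hence $\lambda=R_1/R_2$ is continuous, with limits $0$ and $1$ at the two ends, and $R_2\to1$ at both ends.

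For the monotonicity, put $w(x)=R_2^{-2}v(R_2x)$. Then $w=|\cdot|^{-s}*\mu$, with $\mu\ge0$ supported on $K_\lambda=\{\lambda\le|x|\le1\}$. Moreover $w=3x^2$ on $K_\lambda$, and $\int_0^1w\rd x=1$. Since $k(R_1)=0$, Lemma \ref{lem_loc} gives
\begin{equation}\label{edge}
3x^2-w(x)\sim c(\lambda-x)^{(b-1)/2}\qquad(x\to\lambda^-).
\end{equation}
Let tildes refer to an exponent $\tilde b\in(b,2)$, and suppose that $\tilde\lambda\le\lambda$. The Riesz composition formula gives $\tilde w=|\cdot|^{-s}*\mu_1$, where $\mu_1=c|\cdot|^{s-\tilde s-1}*\tilde\mu\ge0$. Consider
\[
X\mapsto\int|X-\xi|^{-s}\rd(\mu-\mu_1)(\xi).
\]
This function is finite and upper semicontinuous on $\bH$, vanishes on $K_\lambda$, and has nonpositive upper limit at infinity. Off $K_\lambda$ it satisfies the hypotheses of Lemma \ref{lem_max} with $\alpha=s$, because the potential of $\mu_1$ is nonincreasing in $y$. Hence $w\le\tilde w$.

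The two functions are continuous and have the same integral over $[0,1]$, so they coincide there. But $3x^2-\tilde w=O((\lambda-x)^{(\tilde b-1)/2})$ as $x\to\lambda^-$, which contradicts \eqref{edge}. Thus $\tilde\lambda>\lambda$.\qed

\subsection{Proof of Item 3}

Let $\epsilon=b-1\to0$. The even function $v$ is convex on the gap and decreasing for $x>R_2$. So $v\le3r^2$ on $[-r,r]$ for every $r\ge R_1$. Integration over $[-r,r]$ gives
\[
\rho([-r,r])\le6r^{3-\epsilon},
\]
which is trivially true for $r<R_1$ too. Together with weak convergence and a dyadic decomposition, this yields
\[
\frac{v(0)}\epsilon=\int|\xi|^{\epsilon-1}\rd\rho\to\int_{-1}^1\tfrac32|\xi|\rd\xi=\frac32,\qquad \int|\xi|^{\epsilon-3}\rd\rho\le C\ln\frac2{R_1}.
\]
By \eqref{mean}, $R_1^2$ is the mean of $v$ on $[0,R_1]$. Hence $R_1^2\ge v(0)$, and so $\epsilon\ln(2/R_1)\to0$. For fixed $\eta\in(0,1)$ it follows that $v''=o(1)$ uniformly on $[0,(1-\eta)R_1]$. Therefore
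\[
v(0)\le R_1^2\le v(0)+o(R_1^2)+3\eta R_1^2.
\]
As $\eta$ is arbitrary, $R_1^2\sim v(0)\sim\frac32\epsilon$.

Now let $s\to0$, so that $\ell=R_2-R_1\to0$. By \eqref{PS} with $j=0$, there is a probability measure on $[R_1,R_2]$ whose $|\cdot|^{-s}$-potential equals $E_s\ell^{-s}$ on that interval, where
\[
E_s=\frac{\Gamma(1+s)\Gamma(\frac{1-s}2)}{\Gamma(\frac{1+s}2)}=1+s\ln4+O(s^2).
\]
We integrate $v=3x^2$ against this measure. Each component of $K$ has mass $\frac12$, so
\[
\frac{1-s}2\big(E_s\ell^{-s}+(2R_2)^{-s}\big)=3R_2^2+O(\ell).
\]
The last identity in \eqref{mean} gives $R_2^2=(2R_2)^{-s}+O(\ell^{1/2})$. Hence
\[
E_s\ell^{-s}=\frac{5+s}{1-s}(2R_2)^{-s}+O(\ell^{1/2}).
\]
It follows that $\ell^{-s}\to5$, so the error term is $o(s)$. Taking logarithms and using $R_2\to1$, we conclude that
\[
\ln\ell=-\frac{\ln5}s+\ln8-\frac65+o(1),
\]
which is the second asymptotic formula.\qed

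\section{Proof of Theorem \ref{thm_rad}}\label{sec_rad}

The minimizer is unique, radial and compactly supported, with $\cV\le0$ on $K$ and $\cV\ge0$ quasi-everywhere; see \cite[Section 1.1]{CMSVW}.

\subsection{The upper bound}

For $b<2-d$ put $f=\cV$. For $b\ge2-d$ put
\[
f=-\Delta\cU+(b+d-2)|\cdot|^{b-2}*\rho,
\]
where the last term is omitted if $b=2-d$. Then $f=-\Delta\cV$ off $K$. For $b\ge2-d$ the kernel $\cW$ is superharmonic, so $\cV\ge0$ everywhere, and $\cV$ is continuous by the continuity principle. Fatou's lemma applies as in Lemma \ref{lem_red}, with spherical means in place of second differences. Thus $f\le0$ on $K$ in all cases.

For $b\ne2-d$ we can write $f=Q+G*\nu$, where $G=|\cdot|^{-\beta}$, $d-2<\beta<d$ and $\nu=c\rho$. The polynomial $Q$ has degree $2m$ if $b<2-d$, and degree $2m-2$ if $b>2-d$.

On each bounded component of $\R^d\setminus K$, $f$ is positive somewhere. Otherwise $\cV\le0$ there, either directly or by subharmonicity, and so $\cV\equiv0$ and $f\equiv0$ there. This is impossible: for $b=2-d$, $f$ is a nonzero polynomial, and for $b\ne2-d$ we have $\Delta^jf>0$ off $K$ for large $j$.

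Suppose that $K$ has at least $m$ gaps on a line through the origin. Each of them contains a point where $f>0$. If $b=2-d$, then $f$ has degree $2m-2$ and at least $2m$ zeros on the line, counted with multiplicity, which is a contradiction.

Otherwise take $\alpha=\beta+1-d\in(-1,1)$ and $u=Q^\sharp+G*\nu$ on $\R^d\times[0,\infty)$. Then $u$ is finite and lower semicontinuous, and $Lu=0$ for $y>0$. We claim that $u_+=\max\{u,0\}$ is continuous. This needs proof only at points $x_0\in K$.

Let $\nu_r$ be the restriction of $\nu$ to the closed ball of radius $r$ about $x_0$. Given $\epsilon>0$, choose $R$ with $(G*\nu_R)(x_0)<\epsilon$, and put $a=-(Q+G*(\nu-\nu_R))(x_0)$. Since $f\le0$ on $K$, we have $G*\nu_r\le a+\epsilon$ on $\supp\nu_r$ for small $r$. By Frostman's maximum principle \cite[Theorem 1.10]{Lan}, this bound holds on $\R^d$, and hence on the half-space. So $\limsup_{X\to x_0}u(X)\le2\epsilon$, which proves the claim.

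Both items of Lemma \ref{lem_sep} now hold in the half-plane over our line. For Item 1, rotate a bounded component about the $y$-axis and apply Lemma \ref{lem_max} to $u_+$. For Item 2, rotate the arc. The component of its complement containing $(x_2,0)$ is bounded, since a path to infinity would project to a path in the half-plane which avoids the arc. Lemma \ref{lem_max} applies to $-u$ on this component.

The proof of Lemma \ref{lem_inf} is unchanged, so $u$ has at most $\deg Q$ zeros on a large semicircle. As in the proof of Theorem \ref{thm_der}, the $m$ gaps produce $2m$ zeros. This is a contradiction for $b>2-d$. For $b<2-d$ there are two further arcs of positivity, at the ends of the semicircle. They raise the count to $2m+2>\deg Q$, again a contradiction.

\subsection{Sharpness}

Choose $0\le r_1<\dots<r_q$ such that the set $Z=\{\pm r_j\}$ has $m$ elements. Then $P=\prod_{z\in Z}(|x|-z)^2$ is a polynomial of degree $m$ in $|x|^2$. Let $l_j$ be the polynomials of degree $q-1<m$ in $|x|^2$ with $l_j=\delta_{ij}$ on $|x|=r_i$. Take disjoint sets $N_j=\{||x|-r_j|\le\delta\}$, with $0\notin N_j$ if $r_j>0$, and with $|l_i|\le\frac1{2q}$ on $N_j$ for $i\ne j$.

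For $t$ in the simplex $\{t_j\ge0,\ \sum t_j=1\}$, let $P_t=P-\eta\sum t_jl_j$. Here $\eta>0$ is fixed so small that $P_t\ge0$ outside $\bigcup N_j$ for all $t$. Since $\min P_t\le-\eta/q$,
\begin{equation}\label{sub}
\Big\{P_t\le\min P_t+\frac\eta{4q}\Big\}\subset\bigcup_{j:\,t_j>0}N_j.
\end{equation}
Let $\rho_t$ be the minimizer for $\cU=MP_t$, and let $R$ be the outer radius of its support. Compare $\cV$ at $x\in\supp\rho_t$ with its average over a small ball, of fixed radius, about a minimum point of $P_t$. This gives
\[
P_t(x)\le\min P_t+\frac\eta{8q}+\frac{C(1+R^2)}M,
\]
with $C$ independent of $t$ and $M$. Taking $|x|=R$ bounds $R$ uniformly for large $M$. So for one large $M$ and all $t$, the support of $\rho_t$ lies in the sets in \eqref{sub}.

By uniqueness and compactness, $t\mapsto(\rho_t(N_j))_j$ is a continuous map of the simplex into itself. It maps each face into itself, so it is onto by Brouwer's theorem. For some $t$, therefore, every $N_j$ carries mass. The support then meets a line through the origin in at least $m$ components.\qed

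\end{document}
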